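# The spectrum of f(A) for every bounded holomorphic f, and the angle of the H^∞-calculus on L^p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ have a bounded $H^\infty(\Omega)$-calculus on a Banach space. We determine the spectrum, the Fredholm and Browder spectra, and the index of $f(A)$ for every $f\in H^\infty(\Omega)$, with no assumption on the boundary behaviour of $f$. On Hilbert space the answer depends only on resolvent norms and a residual boundary set. This covers sectorial operators with bounded calculus and all completely nonunitary contractions. It also extends the Gearhart–Prüss theorem from exponentials to Laplace transforms of measures. On $L^p$, $p\ne2$, we show that resolvent norms do not suffice, because the angle of the $H^\infty$-calculus can exceed the angle of sectoriality. This happens even for positive contractive analytic semigroups.

## 1. Introduction

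### 1.1 Previous results

Haase [Ha1] proved the identity $\widetilde\sigma(f(A))=f(\widetilde\sigma(A))$ for the regularized calculus of sectorial operators. Oliva-Maza [OM] extended it to essential spectra and weakened the hypotheses on $f$. He asked how far they can be relaxed. For operators with a bounded calculus, he showed that it suffices for $f$ to have limits at the singular points of the spectrum [OM, §5.1]. For contractions, the corresponding theorem of Foiaş and Mlak [FM] requires $f$ to extend continuously to the spectrum.

These hypotheses exclude $z^{i}$ on a sector, $e^{-z}$ on a half-plane, and inner functions that are singular on the spectrum. Without them, $\sigma(f(A))$ is not determined by $f$ and $\sigma(A)$; see [Gam, §2] and the work of Bercovici–Foiaş–Pearcy, Makarov and Rudol cited there. The problem is to find what does determine it.

Complete answers were known in special cases. Fuhrmann [Fu] treated compressed shifts of finite multiplicity by the corona theorem. Gearhart [Ge] and Prüss [Pr] treated exponentials on Hilbert space. For general polynomially bounded operators on Hilbert space, a resolvent estimate on a sublevel set of $f$ was known to be *necessary* for invertibility [Gam, Lemma 2.3]. Our main theorem supplies the converse.

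A related problem compares the angle of sectoriality $\omega(A)$ with the angles $\omega_{H^\infty}(A)$ of the calculus and $\omega_R(A)$ of R-sectoriality. For operators with a bounded calculus on Hilbert space, all three agree. Kalton [Ka], answering a question from [CDMY], found $\omega(A)<\omega_{H^\infty}(A)$ on a uniformly convex space. Kalton, Lorist and Weis [KLW] did so on a closed subspace of $L^p$. Whether $\omega(A)=\omega_R(A)$ for R-sectorial operators on $L^p$ itself, possibly assuming that the semigroup is positive or contractive, is Problem 1 in Fackler's survey [Fa]. We answer all versions of this problem negatively.

### 1.2 Setting

Let $X$ be a complex Banach space. Let $\Omega$ be a simply connected domain with $\overline\Omega\ne\mathbb C$, and put $d(z)=\operatorname{dist}(z,\partial\Omega)$. A closed operator $A$ *has an $H^\infty(\Omega)$-calculus* if there is a unital homomorphism $f\mapsto f(A)$ from $H^\infty(\Omega)$ to $B(X)$ such that:

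- $\|f(A)\|\le M\|f\|_\infty$;
- $(z-b)^{-1}$ is sent to $(A-b)^{-1}$ for some $b\notin\overline\Omega$;
- bounded, pointwise convergent sequences are sent to sequences converging in the weak operator topology.

Examples are completely nonunitary contractions [SFBK] and absolutely continuous polynomially bounded operators, with $\Omega=\mathbb D$. Further examples are sectorial operators with dense domain and range and a bounded calculus on a sector $\Omega=\Sigma_\phi$, where $\omega(A)<\phi<\pi$ [Ha2, Ch. 5]. We call this last situation the *sectorial case*.

**The residual set.** Fix a conformal map $\tau:\Omega\to\mathbb D$ and put $T=\tau(A)$. Write $f^*$ for the boundary function of $f\circ\tau^{-1}$, and $m$ for normalized Lebesgue measure on $\mathbb T$.

A *trajectory* is a bounded sequence $y=(y_n)_{n\in\mathbb Z}$ in $X^*$ with $T^*y_n=y_{n+1}$. By Lemma 2 below, for each $x\in X$ there is a unique $k_{x,y}\in L^1(\mathbb T)$ with
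$$\langle x,y_n\rangle=\int z^nk_{x,y}\,dm\qquad(n\in\mathbb Z).$$
The *residual set* $E\subset\mathbb T$ is the smallest set, modulo null sets, off which every $k_{x,y}$ vanishes almost everywhere.

If $T^n\to0$ strongly, then all trajectories vanish and $E=\emptyset$. By the convergence lemma [Ha2, §5.1], this always happens in the sectorial case.

**$A$-bounded families.** Let $\mathcal W$ be a family of bounded operators commuting with the calculus. Put
$$[\mathcal W]=\sup\Big\{\Big\|\sum_{j=1}^n\varphi_j(A)^2W_j\Big\|:\ n\ge1,\ W_j\in\mathcal W,\ \varphi_j\in H^\infty(\Omega),\ \sum_j|\varphi_j|\le1\Big\}.$$
We call $\mathcal W$ *$A$-bounded* if $[\mathcal W]<\infty$.

Recall that the R-bound $\mathcal R(\mathcal W)$ is the best constant in $\|\sum r_jW_jx_j\|_{L^2(X)}\le C\|\sum r_jx_j\|_{L^2(X)}$, where the $r_j$ are independent random signs. The identity
$$\sum_j\varphi_j(A)^2W_jx=\mathbb E\Big[\Big(\sum_ir_i\varphi_i\Big)(A)\sum_jr_jW_j\varphi_j(A)x\Big]$$
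gives the second of the inequalities
$$\sup_{W\in\mathcal W}\|W\|\le[\mathcal W]\le M^2\mathcal R(\mathcal W).\tag{1}$$
In particular, on Hilbert space $A$-bounded just means bounded.

### 1.3 New results

**Theorem A.** *Let $A$ have an $H^\infty(\Omega)$-calculus, let $f\in H^\infty(\Omega)$, and let $\mu\in\mathbb C$. Then $f(A)-\mu$ is invertible if and only if both of the following hold for some $\varepsilon>0$.*

**(R)** *The set $U=\{z\in\Omega:|f(z)-\mu|<\varepsilon\}$ lies in $\rho(A)$, and $\{d(z)(A-z)^{-1}:z\in U\}$ is $A$-bounded.*

**(B)** *$|f^*-\mu|\ge\varepsilon$ almost everywhere on $E$.*

*If $\{g(A):\|g\|_\infty\le1\}$ is R-bounded, then "$A$-bounded" may be replaced by "R-bounded".*

The last hypothesis holds in the sectorial case on $L^p$, $1<p<\infty$, whenever $\phi>\omega_{H^\infty}(A)$ [KW, Theorem 5.3].

On Hilbert space the theorem reads
$$\sigma(f(A))=\operatorname{ess\,ran}(f^*|_E)\ \cup\ \bigcap_{K>0}\overline{f(\Lambda_K)},\qquad \Lambda_K=\{z\in\Omega:d(z)\|(A-z)^{-1}\|>K\},$$
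where the resolvent norm is $\infty$ on $\sigma(A)$. Sets of the type $\Lambda_K$ go back to Apostol [Ap].

For the essential spectra, define $\mathcal C(f)\subset\mathbb C$ as follows: $\mu\notin\mathcal C(f)$ if there are $\varepsilon>0$ and a compact set $L\subset\Omega$ such that (B) holds and (R) holds with $U\setminus L$ in place of $U$. On Hilbert space, $\mathcal C(f)$ consists of $\operatorname{ess\,ran}(f^*|_E)$ and all limits of $f(z_n)$, where $z_n$ leaves every compact subset of $\Omega$ and $d(z_n)\|(A-z_n)^{-1}\|\to\infty$.

**Theorem B.** *In the setting of Theorem A, let $f$ be nonconstant. If $\sigma_*$ is the ordinary, the Fredholm or the Browder spectrum, then*
$$\sigma_*(f(A))=f(\sigma_*(A)\cap\Omega)\cup\mathcal C(f).$$
*If $f(A)-\mu$ is Fredholm, its index is $\sum_{f(z)=\mu}\operatorname{ord}_z(f-\mu)\operatorname{ind}(A-z)$, and only finitely many terms are nonzero.*

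The next theorem needs no bounded $H^\infty$-calculus. Any $C_0$-semigroup can be rescaled to satisfy its hypothesis.

**Theorem C.** *Let $-A$ generate an exponentially stable $C_0$-semigroup $S$ on a Hilbert space. For a finite complex measure $\nu$ on $[0,\infty)$, put $f(z)=\int e^{-tz}d\nu(t)$ and $f(A)=\int S(t)\,d\nu(t)$. Let $\mu\ne\nu(\{0\})$. Then $f(A)-\mu$ is invertible if and only if, for some $\varepsilon>0$, the resolvent of $A$ exists and is bounded on $\{\operatorname{Re}z>0:|f(z)-\mu|<\varepsilon\}$.*

The case $\nu=\delta_t$ is the Gearhart–Prüss theorem.

**Theorem D.** *Let $1<p<\infty$ and $p\neq2$. The following hold on $L^p(0,1)$.*

1. *For every $\theta\in(0,\pi)$ there is an invertible sectorial operator with a bounded $H^\infty$-calculus such that $\omega(A)=0$ and $\omega_R(A)=\omega_{H^\infty}(A)=\theta$.*
2. *There is a positive contractive analytic $C_0$-semigroup $e^{-tA}$ with $\omega(A)<\omega_R(A)=\omega_{H^\infty}(A)<\pi/2$.*
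3. *Theorem A becomes false if "$A$-bounded" is replaced by "bounded".*

The proof of Theorem A follows the $\bar\partial$-approach to the corona theorem, using Carleson's cutoff [Ca] and a kernel modelled on that of Jones [Jo]. There are two new steps. First, we build the kernel as an average of squares of absolutely summable families, so that it can be integrated against resolvents. Second, we solve $S_nf(T)+Q_nT^n=I$ with bounds uniform in $n$, which separates the interior condition from the boundary condition. The use of random signs in (1) follows [KW]. Theorem D uses lacunary multipliers in the tradition of [BC].

## 2. Reduction to the disc, and necessity

The following properties of $[\,\cdot\,]$ are immediate from the definition.

- It is subadditive under sums of families.
- It does not increase when the operators are multiplied by scalars of modulus at most one. (Absorb square roots of the scalars into the $\varphi_j$.)
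- $[V\mathcal W]\le\|V\|[\mathcal W]$ if $V$ commutes with the calculus.
- $[\{g(A):\|g\|_\infty\le c\}]\le Mc$.

The first three also hold for R-bounds, up to an absolute constant.

For $z\in\Omega$ put $r_z(w)=(w-z)/(w-b)$, so that $r_z(A)=(A-z)(A-b)^{-1}$.

**Lemma 1.** *Let $\zeta=\tau(z)$. Then $z\in\rho(A)$ if and only if $\zeta\in\rho(T)$. In that case*
$$(1-|\zeta|)(T-\zeta)^{-1}=c_z\,d(z)(A-z)^{-1}+h_z(A),$$
*where $\frac12\le|c_z|\le4$ and $\|h_z\|_\infty\le5$.*

*Proof.* The function $(\tau-\zeta)/r_z$ is invertible in $H^\infty(\Omega)$, which gives the first claim. Put $c_z=(1-|\zeta|)/(\tau'(z)d(z))$. Its bounds follow from the Schwarz lemma and Koebe's one-quarter theorem. The function
$$h_z(w)=\frac{1-|\zeta|}{\tau(w)-\zeta}-\frac{c_zd(z)}{w-z}$$
has a removable singularity at $z$, and $|h_z|\le1+4$ by the maximum principle. Multiply this identity by $(\tau-\zeta)r_z$, apply the calculus, and cancel the invertible operator $(T-\zeta)r_z(A)$. ∎

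The formula $g(T)=(g\circ\tau)(A)$ defines an $H^\infty(\mathbb D)$-calculus for $T$. By Lemma 1 it suffices to prove Theorem A for $\Omega=\mathbb D$, $A=T$ and $\mu=0$. We assume this through Section 4 and identify $f$ with $f^*$.

For $h\in H^\infty$ and $\zeta\in\mathbb D$, put
$$D_\zeta h(z)=\frac{h(z)-h(\zeta)}{z-\zeta},\qquad\text{so that}\qquad(1-|\zeta|)\|D_\zeta h\|_\infty\le2\|h\|_\infty.\tag{2}$$

**Lemma 2.** *For $x\in X$ and a trajectory $y$, there is a unique $k_{x,y}\in L^1(\mathbb T)$ with $\langle x,y_n\rangle=\int z^nk_{x,y}\,dm$ for all $n\in\mathbb Z$. Moreover,*
$$\|k_{x,y}\|_1\le M\|x\|\sup_n\|y_n\|,\qquad k_{g(T)x,y}=g\,k_{x,y}\quad(g\in H^\infty).$$

*Proof.* Extend $z^n\mapsto\langle x,y_n\rangle$ linearly to trigonometric polynomials. Its value at $t$ is $\langle(z^jt)(T)x,y_{-j}\rangle$ for large $j$. It is therefore given by a measure $\kappa$ of norm at most $M\|x\|\sup\|y_n\|$.

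The functional $g\mapsto\langle g(T)x,y_0\rangle$ is sequentially weak-star continuous on $H^\infty$, which has a separable predual. By the Krein–Šmulian theorem it is given by some $h\in L^1$. The measure $\kappa-h\,dm$ annihilates the analytic polynomials. By the F. and M. Riesz theorem, $\kappa=k_{x,y}\,dm$ with $k_{x,y}\in L^1$.

Finally, $\langle g(T)x,y_n\rangle=\int gz^nk_{x,y}\,dm$ holds for polynomials $g$. It extends to $H^\infty$ by taking Fejér means. ∎

**Necessity in Theorem A.** Suppose that $f(T)$ is invertible. Put $c=\|f(T)^{-1}\|$ and $\varepsilon=1/(2c)$. If $|f(\zeta)|<\varepsilon$, then $f(T)-f(\zeta)=(T-\zeta)(D_\zeta f)(T)$ is invertible. Hence $\zeta\in\rho(T)$, and
$$(1-|\zeta|)(T-\zeta)^{-1}=\sum_{j\ge0}f(T)^{-j-1}\big(f(\zeta)^j(1-|\zeta|)D_\zeta f\big)(T).$$
By (2), the family formed by the $j$th terms has $[\,\cdot\,]\le2Mc\|f\|_\infty2^{-j}$. This proves (R). If the calculus is R-bounded, the same series proves R-boundedness. Together with (1), this reduces the last sentence of Theorem A to the rest of it.

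By Lemma 2, $k_{x,y}=f^jk_{f(T)^{-j}x,y}$ for every $j$. Thus
$$\int_{\{|f|<\varepsilon\}}|k_{x,y}|\,dm\le M2^{-j}\|x\|\sup_n\|y_n\|\longrightarrow0,$$
which proves (B). ∎

## 3. A random version of Jones's kernel

Let $d^2\zeta$ denote area measure divided by $\pi$. For $q\ge0$ on $\mathbb D$, put
$$\|q\|_{\mathrm C}=\sup_{z\in\mathbb D}\int\frac{1-|z|^2}{|1-\bar\zeta z|^2}\,q(\zeta)\,d^2\zeta.$$
This is finite exactly when $q\,d^2\zeta$ is a Carleson measure [Gar, Lemma VI.3.3]. Taking $z=0$ shows that it dominates the total mass.

**Lemma 3.** *There is an absolute constant $C_0$ with the following property. Let $q\ge0$ be continuous and compactly supported in $\mathbb D$, with $\|q\|_{\mathrm C}\le N$ and $N>0$. Then there is a continuous map $\mathbb D\ni\zeta\mapsto K_\zeta\in H^\infty$, with $K_\zeta(\zeta)=1$, such that*
$$\int|K_\zeta(z)|\frac{q(\zeta)}{1-|\zeta|}\,d^2\zeta\le C_0N\qquad(z\in\mathbb D)\tag{3}$$
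*and*
$$\Big\|\int K_\zeta(T)W(\zeta)\frac{q(\zeta)}{1-|\zeta|}\,d^2\zeta\Big\|\le C_0N[\mathcal W]\tag{4}$$
*for every continuous $W:\{q>0\}\to B(X)$ whose range $\mathcal W$ is $T$-bounded.*

*Proof.* Define a finite measure $\lambda$ and functions $a_\zeta,V_\zeta,H_\zeta\in H^\infty$ by
$$d\lambda=\frac{q\,d^2\zeta}{N(1-|\zeta|)},\qquad a_\zeta(z)=\frac{1-|\zeta|}{1-\bar\zeta z},$$
$$V_\zeta=\int_{|w|>|\zeta|}\big(1-(1-a_w)^4\big)\,d\lambda(w),\qquad H_\zeta=a_\zeta^4e^{-V_\zeta}.$$
These functions depend continuously on $\zeta$, because circles are $\lambda$-null. Since $\operatorname{Re}(1/a_\zeta)\ge1$, we have
$$|a_\zeta|^2\le\operatorname{Re}a_\zeta,\qquad\text{and hence}\qquad|a_\zeta|^2+|1-a_\zeta|^2\le1.\tag{5}$$

*Step 1: the diagonal.* By (5),
$$\operatorname{Re}\big(1-(1-a_w)^4\big)\le4\operatorname{Re}a_w+11|a_w|^2\le15\operatorname{Re}a_w.$$
For $|w|\ge|\zeta|$ we have $1-|w\zeta|^2\le2(1-|\zeta|^2)$, so
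$$\frac{\operatorname{Re}a_w(\zeta)}{1-|w|}=\frac12+\frac{1-|w\zeta|^2}{2|1-\bar w\zeta|^2}\le\frac12+\frac{1-|\zeta|^2}{|1-\bar w\zeta|^2}.$$
Therefore $\operatorname{Re}V_\zeta(\zeta)\le15\cdot\frac32<23$. Also $a_\zeta(\zeta)\ge\frac12$. It follows that $|H_\zeta(\zeta)|\ge1/C_0$ with $C_0=16e^{23}$. Put $K_\zeta=H_\zeta/H_\zeta(\zeta)$.

*Step 2: averaging over a Poisson process.* For points $\zeta_1,\dots,\zeta_n$ with distinct moduli, put
$$\varphi_j=a_{\zeta_j}^2\prod_{i:\,|\zeta_i|>|\zeta_j|}(1-a_{\zeta_i})^2.$$
Order the points by decreasing modulus and use $|a|^2\le1-|1-a|^2$. The resulting sum telescopes, giving $\sum_j|\varphi_j|\le1$. Hence
$$\Big\|\sum_j\varphi_j(T)^2W(\zeta_j)\Big\|\le[\mathcal W]\qquad\lambda^n\text{-almost everywhere}.$$

Let $\ell=\lambda(\mathbb D)$, and integrate the sum against $\lambda^n$. In the $j$th term, each variable other than $\zeta_j$ contributes the factor $\ell-V_{\zeta_j}$. Thus
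$$\Big\|\,n\int\big(a_\zeta^4(\ell-V_\zeta)^{n-1}\big)(T)\,W(\zeta)\,d\lambda(\zeta)\Big\|\le\ell^n[\mathcal W].$$
Multiplying by $e^{-\ell}/n!$ and summing over $n\ge1$ gives
$$\Big\|\int H_\zeta(T)W(\zeta)\,d\lambda(\zeta)\Big\|\le[\mathcal W].$$
Apply this to $W(\zeta)/H_\zeta(\zeta)$ to obtain (4).

The kernel does not depend on $T$. So (3) is the special case $X=\mathbb C$, $T=z$, $W(\zeta)=|K_\zeta(z)|/K_\zeta(z)$. ∎

## 4. Sufficiency

We use Carleson's construction in the following form [Ca], [Gar, Theorem VIII.5.1].

> For $f\in H^\infty$ and $\varepsilon>0$, there are $\delta\in(0,1)$ and $\chi\in C^\infty(\mathbb D)$ such that $0\le\chi\le1$, $\chi=1$ on $\{|f|<\delta\}$, $\chi=0$ on $\{|f|\ge\varepsilon/2\}$, and $|\bar\partial\chi|\,d^2\zeta$ is a Carleson measure.

**Proposition 4.** *Assume (R). Then there are operators $S_n,Q_n$ $(n\ge4)$, commuting with the calculus, such that*
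$$S_nf(T)+Q_nT^n=I,\qquad\sup_n\big(\|S_n\|+\|Q_n\|\big)<\infty.\tag{6}$$

*Proof.* Take $\chi$ and $\delta$ as above. Fix $n\ge4$ and put $g(z)=z^n$. Choose a smooth radial function $0\le\eta\le1$ with $\eta=1$ for $|z|\le1-2/n$, $\eta=0$ for $|z|\ge1-1/n$, and $|\bar\partial\eta|\le2n$. Then $|g|\ge1/16$ on the support of $1-\eta$.

The average of $(1-|z|^2)/|1-\bar\zeta z|^2$ over a circle $|\zeta|=r$ is at most $1$. So $\||\bar\partial\eta|\|_{\mathrm C}\le4$. The compactly supported function
$$q=\eta|\bar\partial\chi|+|\bar\partial\eta|$$
therefore satisfies $\|q\|_{\mathrm C}\le N$, with $N$ independent of $n$. Let $K_\zeta$ be its kernel from Lemma 3.

*Step 1: a holomorphic projection.* For bounded $w\in C^\infty(\mathbb D)$ with $|\bar\partial w|\le cq$ for some $c$, define
$$\Pi w(z)=w(z)-\int\frac{K_\zeta(z)}{z-\zeta}\,\bar\partial w(\zeta)\,d^2\zeta.$$
Since $K_\zeta(z)/(z-\zeta)=1/(z-\zeta)+D_\zeta K_\zeta(z)$, the function $\Pi w$ is holomorphic. Let $|z|\to1$ and use (3), the compact support of $q$, and the maximum principle. This gives
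$$\|\Pi w\|_\infty\le\|w\|_\infty+cC_0N.\tag{7}$$
Clearly $\Pi1=1$. For $h\in H^\infty$, the definition gives
$$\Pi(hw)=h\,\Pi w+\int K_\zeta\,(D_\zeta h)\,\bar\partial w(\zeta)\,d^2\zeta.\tag{8}$$
If $w$ has compact support, the Cauchy–Pompeiu formula gives
$$\Pi w=-\int(D_\zeta K_\zeta)\,\bar\partial w(\zeta)\,d^2\zeta.\tag{9}$$
The integrands in (8) and (9) are continuous, compactly supported and $H^\infty$-valued. We may therefore apply the calculus under the integral sign.

*Step 2: a smooth decomposition of $1$.* Put
$$u=\frac{\eta(1-\chi)}f,\qquad v=\frac{1-\eta}g,\qquad s=\eta\chi,$$
so that $1=fu+gv+s$. Here and below, a term is taken to be zero wherever its cutoff factor vanishes. All three functions are smooth, and
$$|u|\le1/\delta,\qquad|\bar\partial u|\le q/\delta,\qquad|v|\le16,\qquad|\bar\partial v|\le16q,\qquad |\bar\partial s|\le q.$$
The support of $s$ is a compact subset of $U$.

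Write
$$R_\zeta=(T-\zeta)^{-1}\quad(\zeta\in U),\qquad F_\zeta=(D_\zeta f)(T),\qquad G_\zeta=(D_\zeta g)(T).$$
Since $R_\zeta$ is holomorphic on $U$, integration by parts gives $\int R_\zeta\,\bar\partial s\,d^2\zeta=0$. Also $(D_\zeta K_\zeta)(T)=(K_\zeta(T)-I)R_\zeta$ on $U$. So (9) yields
$$(\Pi s)(T)=-\int K_\zeta(T)R_\zeta\,\bar\partial s\,d^2\zeta.$$
Apply $\Pi$ to $1=fu+gv+s$, use (8), and then apply the calculus. We obtain
$$I=f(T)(\Pi u)(T)+g(T)(\Pi v)(T)+\int K_\zeta(T)Z(\zeta)\,d^2\zeta,\tag{10}$$
where $Z=F_\zeta\,\bar\partial u+G_\zeta\,\bar\partial v-R_\zeta\,\bar\partial s$.

*Step 3: dividing the remainder.* With all scalar functions evaluated at $\zeta$, expansion gives
$$Z=-\eta\,\bar\partial\chi\Big(\frac{F_\zeta}f+R_\zeta\Big)-\chi\,\bar\partial\eta\Big(\frac{G_\zeta}g+R_\zeta\Big)+(1-\chi)\,\bar\partial\eta\Big(\frac{F_\zeta}f-\frac{G_\zeta}g\Big).$$
On $U$ we have
$$F_\zeta+f(\zeta)R_\zeta=f(T)R_\zeta,\qquad G_\zeta+g(\zeta)R_\zeta=g(T)R_\zeta.$$
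On all of $\mathbb D$ we have
$$g(\zeta)F_\zeta-f(\zeta)G_\zeta=g(T)F_\zeta-f(T)G_\zeta,$$
because $(g(T)-g(\zeta))F_\zeta$ and $(f(T)-f(\zeta))G_\zeta$ both equal $(T-\zeta)F_\zeta G_\zeta$. Hence $Z=f(T)Z_1+g(T)Z_2$, where
$$Z_1=-\frac{\eta\,\bar\partial\chi}fR_\zeta-\frac{(1-\chi)\,\bar\partial\eta}{fg}G_\zeta,\qquad Z_2=-\frac{\chi\,\bar\partial\eta}gR_\zeta+\frac{(1-\chi)\,\bar\partial\eta}{fg}F_\zeta.$$

Each scalar coefficient here is continuous and has modulus at most $16q/\delta$. The coefficients of $R_\zeta$ are compactly supported in $U$. The family $\{(1-|\zeta|)R_\zeta:\zeta\in U\}$ is $T$-bounded by (R). By (2), the families $\{(1-|\zeta|)F_\zeta\}$ and $\{(1-|\zeta|)G_\zeta\}$ are $T$-bounded with constants $2M\|f\|_\infty$ and $2M$.

Thus (4) applies to $W=(1-|\zeta|)Z_i/q$, with a bound independent of $n$. By (7) and (10), the operators
$$S_n=(\Pi u)(T)+\int K_\zeta(T)Z_1\,d^2\zeta,\qquad Q_n=(\Pi v)(T)+\int K_\zeta(T)Z_2\,d^2\zeta$$
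satisfy (6). ∎

**End of the proof of Theorem A.** Assume (R) and (B), and fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Every bounded sequence $(x_j^*)$ in $X^*$ defines a trajectory
$$y_n=\text{weak}^*\text{-}\lim_{j\to\mathcal U}(T^*)^{j+n}x_j^*,\qquad\|y_n\|\le M\sup_j\|x_j^*\|.$$

Given $x\in X$, choose $x_j^*$ of norm at most one with $\langle T^jx,x_j^*\rangle=\|T^jx\|$. By (B) and Lemma 2,
$$\lim_{\mathcal U}\|T^jx\|=\langle x,y_0\rangle\le\|k_{x,y}\|_1\le\varepsilon^{-1}\|k_{f(T)x,y}\|_1\le\varepsilon^{-1}M^2\|f(T)x\|.$$
By (6), $\|x\|\le C(\|f(T)x\|+\|T^jx\|)$ for all $j\ge4$. Hence $f(T)$ is bounded below.

Now suppose that $f(T)^*x^*=0$, and take $x_j^*=Q_j^*x^*$. By (6), $(T^*)^jx_j^*=x^*$. The resulting trajectory therefore satisfies $y_0=x^*$, and $f(T)^*y_n=0$ for all $n$. For every $x$ we get $fk_{x,y}=k_{f(T)x,y}=0$. By (B), $k_{x,y}=0$, and so $\langle x,x^*\rangle=0$. Thus $x^*=0$.

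So $f(T)$ has dense range and is bounded below, hence is invertible. ∎

**Remark (unbounded functions).** Theorem A holds verbatim for meromorphic $f=g/e$, where $g,e\in H^\infty(\Omega)$, $\inf(|g|+|e|)>0$, $e(A)$ is injective, and $f(A)=e(A)^{-1}g(A)$.

Indeed, the corona theorem gives $h_1g+h_2e=1$ with $h_1,h_2\in H^\infty(\Omega)$. It follows that the domain of $f(A)$ is the range of $e(A)$, and $(f(A)-\mu)e(A)=(g-\mu e)(A)$. So $f(A)-\mu$ is invertible exactly when $(g-\mu e)(A)$ is. Finally, $|f-\mu|$ and $|g-\mu e|$ are comparable wherever either is sufficiently small.

## 5. Proof of Theorem B

It suffices to consider $\mu=0$. Consider factorizations
$$f=g\,r_{z_1}\cdots r_{z_k},\qquad z_j\in\Omega,\quad g\in H^\infty(\Omega),\quad g(A)\text{ invertible},\tag{11}$$
where $k=0$ is allowed.

*A factorization (11) exists if and only if $0\notin\mathcal C(f)$.* Each $|r_z|$ is bounded above, and is bounded below outside any neighbourhood of $z$. So if (11) holds, Theorem A applied to $g$ shows that $0\notin\mathcal C(f)$.

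Conversely, let $\varepsilon$ and $L$ witness $0\notin\mathcal C(f)$. Obtain $g$ by dividing out the finitely many zeros of $f$ in $L$. Then $\inf_L|g|>0$ and $|f|\le C|g|$. For small $\varepsilon'$ we therefore have $\{|g|<\varepsilon'\}\subset U\setminus L$ and $|g^*|\ge\varepsilon'$ on $E$. By Theorem A, $g(A)$ is invertible.

*If $f(A)$ is Fredholm, then (11) exists.* The spaces $\ker f(A)$ and $\ker f(A)^*$ are finite-dimensional and invariant under $T$ and $T^*$ respectively. The eigenvalues of these restrictions lie in $\mathbb D$, since $T^n\to0$ weakly. Let $Z\subset\Omega$ be the finite set of their preimages under $\tau$. Obtain $g$ by dividing out the zeros of $f$ in $Z$.

As a commuting factor of $f(A)$, the operator $g(A)$ is Fredholm. Suppose that $\ker g(A)\ne0$. This subspace of $\ker f(A)$ then contains an eigenvector of $T$ with eigenvalue $\tau(z)$ for some $z\in Z$. Since $\tau-\tau(z)$ divides $g-g(z)$, the operator $g(A)$ multiplies that vector by $g(z)\ne0$. This is a contradiction. In the same way $\ker g(A)^*=0$, so $g(A)$ is invertible.

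It follows that $\mathcal C(f)$ lies in the Fredholm spectrum of $f(A)$, and hence in all three spectra.

Now let $0\notin\mathcal C(f)$, and take a factorization (11). We use two standard facts (see [GO] and [OM, §3]):

- A product of commuting bounded operators is invertible, Fredholm or Browder exactly when each factor is.
- $r_z(A)$ has one of these properties exactly when $A-z$ does, and the two have the same index.

All zeros of $g$ lie in $\rho(A)$, by Theorem A. Hence $0\in\sigma_*(f(A))$ exactly when $f$ has a zero in $\sigma_*(A)\cap\Omega$. Additivity of the index gives the index formula. ∎

## 6. Proof of Theorem C

Replacing $\nu$ by $\nu-\mu\delta_0$, we may assume that $\mu=0$ and $c=\nu(\{0\})\ne0$. Let $H$ be the Hilbert space.

*Necessity.* By exponential stability, the operators
$$B_z=\int\!\!\int_0^te^{-(t-s)z}S(s)\,ds\,d\nu(t)$$
are uniformly bounded for $\operatorname{Re}z>0$. They commute with $A$, and $(A-z)B_z=f(z)-f(A)$. If $f(A)$ is invertible, then $(A-z)^{-1}=B_z(f(z)-f(A))^{-1}$ exists and is bounded wherever $|f(z)|<1/(2\|f(A)^{-1}\|)$.

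*Sufficiency.* Choose $r>0$ with $\int_{(0,\infty)}e^{-rt}d|\nu|<|c|/2$. We may assume $\varepsilon\le|c|/2$. The sublevel set $U$ then lies in the strip $0<\operatorname{Re}z<r$.

A Neumann series with weight $e^{-rt}$ shows that $\nu$ has a locally finite convolution inverse. Let $\gamma$ be the restriction of this inverse to $[0,1)$. The measure $\delta_0-\nu*\gamma$ is finite and supported in $[1,\infty)$. Hence
$$1=fg+e^{-z}h,\tag{12}$$
where $g$ and $h$ are Laplace transforms of finite measures.

We now pass to the space of orbits. Define $J:H\to L^2(\mathbb R_+;H)$ by $Jx=S(\cdot)x$, and let $Y=\overline{JH}$. The left shift $\widetilde S$ on $Y$ is a strongly stable contraction semigroup. Let $-\widetilde A$ be its generator.

The cogenerator of $\widetilde S$ is a contraction whose powers tend strongly to zero [SFBK, §§III.8–9]. So $\widetilde A$ has an $H^\infty$-calculus on the right half-plane, with empty residual set. This calculus sends $e^{-tz}$ to $\widetilde S(t)$. By weak-star continuity, it sends $f$ to $\int\widetilde S(t)\,d\nu(t)$.

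Define $P:Y\to H$ by $Py=\int_0^1S(1-t)y(t)\,dt$. Checking on the dense subspace $JH$ shows that $J$ and $P$ intertwine the two semigroups, and that
$$PJ=S(1),\qquad JP=\widetilde S(1).$$
Since $(\widetilde A-z)\int_0^1e^{tz}\widetilde S(t)\,dt=I-e^z\widetilde S(1)$, it follows that for $z\in U$
$$(\widetilde A-z)^{-1}=\int_0^1e^{tz}\widetilde S(t)\,dt+e^zJ(A-z)^{-1}P.$$
This is bounded on $U$, and so is $d(z)=\operatorname{Re}z$. By Theorem A, $f(\widetilde A)$ is invertible.

By (12) and the intertwining relations, $g(A)+h(A)Pf(\widetilde A)^{-1}J$ is a two-sided inverse of $f(A)$. ∎

## 7. Proof of Theorem D

Passing to adjoints preserves all the assertions, so we assume $p>2$. On $L^p$, every operator with a bounded $H^\infty$-calculus is R-sectorial with $\omega_R=\omega_{H^\infty}$ ([KW, §5]; see also [Fa, §2.3]). It therefore suffices to compute $\omega$ and $\omega_{H^\infty}$.

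The idea is that a single resolvent of a lacunary multiplier involves only boundedly many scales in an essential way, whereas the calculus involves all of them. Over many independent scales, $L^p$-norms become $L^2$-norms.

### 7.1 A general construction

Let $(\Xi,\beta)$ be a probability space, and let $L_0^q$ denote the mean-zero functions in $L^q(\beta)$. For an operator $C$ that is bounded on $L^2_0$ and restricts to a bounded operator on $L^p_0$, let $\|C\|_*$ be the larger of the two norms.

Put $X=L^p(\Xi^{\mathbb N})$. Let $\mathbb E_n$ be conditional expectation onto the first $n$ variables, and let $\Delta_n=\mathbb E_n-\mathbb E_{n-1}$. On $\Delta_nX=L^p(\Xi^{n-1};L_0^p)$, let $C^{[n]}$ denote $C$ acting in the $n$th variable.

For $u_n\in\Delta_nX$, the Burkholder–Rosenthal inequality ([Bu]; [HH, Theorem 2.12]) states that
$$\Big\|\sum u_n\Big\|_p\simeq_p\Big\|\Big(\sum\mathbb E_{n-1}|u_n|^2\Big)^{1/2}\Big\|_p+\Big(\sum\|u_n\|_p^p\Big)^{1/p}.\tag{13}$$
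Applying $C_n^{[n]}$ to $u_n$ multiplies the first term on the right by at most $\sup\|C_n\|_{L_0^2}$, and the second by at most $\sup\|C_n\|_{L_0^p}$. Hence
$$\Big\|\sum_nC_n^{[n]}\Delta_n\Big\|\le c_p\sup_n\|C_n\|_*.\tag{14}$$

Suppose that $\|B\|_*<\infty$ and that the spectra of $B$ on $L_0^2$ and $L_0^p$ avoid $(-\infty,0]$. Since $L_0^p\subset L_0^2$, the two resolvents are consistent wherever both exist. Put
$$\alpha_q=\max\{|\arg w|:w\in\sigma(B|_{L_0^q})\},\qquad A=\mathbb E_0+\sum_{n\ge1}2^nB^{[n]}\Delta_n.$$
The domain of $A$ consists of the vectors for which the series converges. This operator is closed and densely defined, and it is invertible by (14).

**Lemma 5.** *The operator $A$ is sectorial and has a bounded $H^\infty$-calculus, with*
$$\omega(A)=\alpha_p,\qquad\omega_{H^\infty}(A)=\max(\alpha_p,\alpha_2).$$
*Moreover, $\|B^{it}\|_{L_0^2}\le c_p'\|A^{it}\|$ for all real $t$.*

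*Proof.* Let $|\arg\lambda|\ge\psi>\alpha_p$. The $n$th block of $\lambda(\lambda-A)^{-1}$ is $w(w-B)^{-1}$, where $w=2^{-n}\lambda$.

If $|w|\ge2\|B\|_*$ or $|w|\le1/(2\|B^{-1}\|_*)$, a Neumann series gives $\|w(w-B)^{-1}\|_*\le2$. The sum of these blocks is bounded by (14). The number of remaining indices $n$ is bounded independently of $\lambda$. For those indices, $w$ lies in a fixed compact subset of $\rho(B|_{L_0^p})$, so each block has norm at most $C_\psi$ on $X$. The block on the constants is also uniformly bounded.

Thus $\omega(A)\le\alpha_p$. Restriction to $\Delta_1X=L_0^p$ gives equality.

Next let $\phi>\max(\alpha_p,\alpha_2)$. The Cauchy integral over a fixed contour in $\Sigma_\phi$ surrounding both spectra gives $\|f(2^nB)\|_*\le C\|f\|_{H^\infty(\Sigma_\phi)}$ for all $n$. By (14),
$$f(A)=f(1)\mathbb E_0+\sum_nf(2^nB)^{[n]}\Delta_n$$
is a bounded calculus. So $\omega_{H^\infty}(A)\le\max(\alpha_p,\alpha_2)$.

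Finally, for $u\in L_0^p$ put $x_k=k^{-1/2}\sum_{n=1}^ku(\xi_n)$. By (13),
$$\|x_k\|_p\lesssim\|u\|_2+k^{1/p-1/2}\|u\|_p,\qquad\|A^{it}x_k\|_p\gtrsim\|B^{it}u\|_2.$$
Letting $k\to\infty$ and using the density of $L_0^p$ in $L_0^2$ proves the last assertion.

A bounded calculus on $\Sigma_\phi$ therefore forces $\|B^{it}\|_{L_0^2}\le Ce^{\phi|t|}$ for all real $t$. Taking spectral radii gives $\alpha_2\le\phi$. Since also $\omega_{H^\infty}(A)\ge\omega(A)=\alpha_p$, the proof is complete. ∎

In both examples below, $\Xi^{\mathbb N}$ is a standard nonatomic probability space. So $X$ is isometrically lattice isomorphic to $L^p(0,1)$.

### 7.2 Proof of parts 1 and 3

Take $\Xi=(0,1)$ and disjoint intervals $I_j$ of length $2^{-j^2}$, $j\ge1$. Let $e_j$ be the $L^2$-normalized Haar function of $I_j$, and put
$$Nu=\sum_{j\ge1}\langle u,e_{j+1}\rangle e_j.$$
On $L_0^2$ this is the direct sum of a backward shift and zero, so its spectrum is $\overline{\mathbb D}$. On $L_0^p$, Hölder's inequality and the disjointness of the supports give
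$$\|N^k\|\le\sup_j\|e_{j+k}\|_{p'}\|e_j\|_p=\sup_j\Big(\frac{|I_{j+k}|}{|I_j|}\Big)^{1/2-1/p}\le2^{-k^2(1/2-1/p)}.$$
So $N$ is quasinilpotent on $L_0^p$.

For $B=e^{\theta N}$ we get $\alpha_p=0$ and $\alpha_2=\theta$. Lemma 5 proves part 1.

For part 3, use this $A$ on $\Omega=\Sigma_\phi$ with $\theta<\phi<\pi$, and take $f(z)=z^i$. The operator $B^i$ has spectral radius $e^\theta$ on $L_0^2$. By the last assertion of Lemma 5, there is $\mu\in\sigma(f(A))$ with $|\mu|\ge e^\theta$.

Since $|f(z)|=e^{-\arg z}$, the set $\{|f-\mu|<\varepsilon\}$ lies in $\{\arg z\le-\theta/2\}$ for small $\varepsilon$. On that set, $d(z)\|(A-z)^{-1}\|\le|z|\,\|(A-z)^{-1}\|$ is bounded, because $\omega(A)=0$. The residual set is empty. So the norm version of (R) and condition (B) both hold, yet $f(A)-\mu$ is not invertible. ∎

### 7.3 Proof of part 2

Take $\Xi=\{0,1,2,\dots\}$ with $\beta(\{j\})=2^{-j-1}$, and put
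$$Pu(j)=\tfrac12u(j+1)+\tfrac12u(0).$$
This Markov operator preserves $\beta$. It is therefore a positive contraction on each $L^q(\beta)$, and it leaves $L_0^q$ invariant.

Identify $L_0^q$ with $L^q$ modulo constants. On this quotient, $P$ acts as one half of the shift $u\mapsto u(\cdot+1)$, and the shift has norm at most $2^{1/q}$. For $|t|<2^{1/q}$ with $t\ne1$, the class of $j\mapsto t^j$ is an eigenvector of $P$ with eigenvalue $t/2$. Hence $\sigma(P|_{L_0^q})$ is the closed disc of radius $2^{1/q-1}$ about $0$.

For $B=I-P/2$, Lemma 5 gives
$$\omega(A)=\arcsin\big(2^{1/p-2}\big)<\arcsin\big(2^{-3/2}\big)=\omega_{H^\infty}(A).$$
In particular, $-A$ generates a bounded analytic $C_0$-semigroup.

It remains to prove positivity and contractivity. Let $P_n$ denote $P$ acting in the $n$th variable. On $\mathbb E_kX$ we have
$$A=2^kI-\sum_{n=1}^k2^{n-1}P_n\mathbb E_n.\tag{15}$$
To check this, note that on $\Delta_jX$ the operator $P_n\mathbb E_n$ equals $0$, $P^{[j]}$ or $I$, according as $n<j$, $n=j$ or $n>j$. So the right side of (15) equals $2^j(I-P^{[j]}/2)$ on $\Delta_jX$ for $j\le k$. On the constants it equals $I$.

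The sum in (15) is a positive operator of norm at most $2^k-1$. Hence $e^{-tA}$ is positive on $\mathbb E_kX$, with norm at most $e^{-t}$. Since each $\mathbb E_k$ is a positive contraction and $\mathbb E_k\to I$ strongly, the same holds on $X$. ∎
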